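\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{A Short Construction of Complete $G_2$ Holonomy Metrics on $H^4\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Complete metrics with holonomy group $G_2$ on a deformation of the cone over $S^3\times S^3$ are obtained from a planar system with a comparison principle. The argument also shows that completeness holds exactly up to a threshold in the initial data, a restriction missing from the theorem of Bazaikin and Bogoyavlenskaya.
\end{abstract}

\section{Introduction}

This article returns to the theorem of Bazaikin and Bogoyavlenskaya \cite{BB} on complete metrics with holonomy group $G_2$ on $H^4\times S^3$, where $H^4$ is the fourth tensor power of the tautological line bundle over $S^2$. Following \cite{BGGG}, the metrics are sought in the form
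\begin{equation}\label{metric}
d\bar s^2=dt^2+\sum_{i=1}^3A_i(t)^2(\eta_i+\tilde\eta_i)^2+\sum_{i=1}^3B_i(t)^2(\eta_i-\tilde\eta_i)^2,
\end{equation}
where $\eta_i,\tilde\eta_i$ are left-invariant coframes on the factors of $S^3\times S^3$, and $A_2=A_3$, $B_2=B_3$. Such a metric carries a natural $3$-form $\Psi$. By a {\it solution} we mean a quadruple of functions, continuous at $t=0$ and smooth and positive for $t>0$, for which $\Psi$ is parallel. Explicit complete solutions on $S^3\times\mathbb R^4$ were found in \cite{BS,BGGG}. The space $H^4\times S^3$ corresponds to the initial data
\begin{equation}\label{data}
(A_1(0),A_2(0),B_1(0),B_2(0))=(\mu,\lambda,0,\lambda),\qquad \lambda,\mu>0 .
\end{equation}

These solutions, called the family $\mathbb C_7$, were discovered numerically in \cite{CGLP}, where completeness was observed for $q=\mu/\lambda\le 0.91\ldots$ The theorem of \cite{BB} states that the data (\ref{data}) give a family of mutually non-homothetic complete metrics with holonomy group $G_2$, approximated at infinity by $S^1\times C(S^2\times S^3)$. It places no restriction on $q$, and {\it without a restriction it is false}: for $q=2$, for example, the solution blows up in finite time. We prove all its conclusions for $q$ below a threshold, and show that they do not all hold for any other $q$.

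The existence of the threshold was proved by Foscolo, Haskins and Nordstr\"om \cite[Theorems C and D, $m=n=1$]{FHN}, as part of a result covering infinitely many manifolds. They construct asymptotically conical ends by solving a singular problem at infinity, and follow them backwards until one closes up smoothly. They then compare the other solutions with this one and apply separate criteria for completeness and incompleteness. So our contribution is the proof, not the result.

We reduce the equations to the system
$$
\dot p=2p(1+p)(1-r),\qquad \dot r=r\bigl(1+2\varepsilon-2p-(2+p)r\bigr),
$$
where $\varepsilon$ is a given function increasing from $0$ to $1$. Here $r$ can cross the level $1$ only once, the equation for $1/r$ is linear, and solutions are ordered by $q$. These three observations make up the whole global argument (Lemmas 6 and 7). We need no construction at infinity, no backward shooting, and no analysis of limit sets. The use of the coefficients of $\Psi$ as unknowns comes from \cite{Bra,FHN}, the first integral appears in \cite{CGLP2,BB}, and the idea of comparing members of the family is taken from \cite{FHN}. Finding a critical parameter between two open sets is the usual shooting method; see \cite{Leh} for a related $Spin(7)$ problem.

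\vskip0.2cm

{\bf Theorem.} {\it There is a number $q_0$, $0<q_0\le4/\sqrt5$, with the following property. Let $\lambda,\mu>0$, $\lambda^2+\mu^2=1$ and $q=\mu/\lambda$. Then there is a unique maximal solution with the initial data (\ref{data}), and:

1) For $q\le q_0$ it defines a smooth complete metric with holonomy group $G_2$ on $H^4\times S^3$. Metrics with different $q$ are not homothetic.

2) For $q<q_0$ we have, as $t\to\infty$,
$$
A_1\to\ell\in(0,\infty),\qquad B_1\sim 2t/3,\qquad A_2\sim B_2\sim t/\sqrt3 .
$$
Thus the metric is approximated arbitrarily closely by $S^1\times C(S^2\times S^3)$, where $S^2$ is the quotient of the diagonal sphere in $S^3\times S^3$ by the circle generated by $\xi_1+\tilde\xi_1$.

3) For $q=q_0$ the metric is asymptotically conical: $A_i\sim t/3$, $B_i\sim t/\sqrt3$.

4) For $q>q_0$ the function $A_1$ tends to infinity in finite time, so the solution gives no complete metric.}

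\vskip0.2cm

As in \cite{BB}, the approximation in 2) refers to the coefficients of (\ref{metric}) on the cone over $S^3\times S^3$. The circle factor is globally twisted; the product holds over small open subsets of $S^2\times S^3$, as explained at the end of Section 3.

\section{$G_2$-structure and resolution of the cone}

Let $G=SU(2)$ and $M=G\times G$. The matrices
$$
\xi_1=\begin{pmatrix}\ii&0\\0&-\ii\end{pmatrix},\qquad
\xi_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\xi_3=\begin{pmatrix}0&\ii\\\ii&0\end{pmatrix}
$$
define left-invariant fields $\xi_i,\tilde\xi_i$ on the two factors, with dual forms $\eta_i,\tilde\eta_i$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, so that $d\eta_i=-2\eta_j\wedge\eta_k$. Put $\alpha_i=\eta_i+\tilde\eta_i$, $\beta_i=\eta_i-\tilde\eta_i$, $\omega_i=\beta_i\wedge\alpha_i$, and
$$
\omega=\sum_{i=1}^3A_iB_i\,\omega_i,\qquad \Omega=\bigwedge_{i=1}^3(B_i\beta_i+\ii A_i\alpha_i).
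$$
The $G_2$-structure of \cite{BB} on $(0,\infty)\times M$, with metric (\ref{metric}), is
$$
\Psi=dt\wedge\omega+\re\Omega,\qquad *\Psi=\tfrac12\omega^2-dt\wedge\im\Omega .
$$
We use three standard facts of Riemannian geometry.

(F1) The form $\Psi$ is parallel if and only if $d\Psi=d{*\Psi}=0$. A metric with holonomy group contained in $G_2$ is Ricci-flat \cite{Bry}.

(F2) If a simply connected $7$-manifold has holonomy group contained in $G_2$ and has no nonzero parallel $1$-form, then its holonomy group is $G_2$ \cite[Lemma 1]{Bry}.

(F3) A homogeneous Ricci-flat manifold is flat \cite[Theorem 7.61]{Bes}.

We introduce the functions
$$
a=\tfrac12B_1(B_2^2+A_2^2),\qquad b=\tfrac12B_1(B_2^2-A_2^2),\qquad R=A_1A_2B_2,
$$
and write $h=\sqrt{a^2-b^2}=A_2B_1B_2$. Any values $a>|b|$, $R>0$, $A_1>0$ determine a unique positive quadruple, by
\begin{equation}\label{back}
B_1=\frac{A_1h}{R},\qquad A_2^2=\frac{a-b}{B_1},\qquad B_2^2=\frac{a+b}{B_1}.
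\end{equation}

\vskip0.2cm

{\bf Lemma 1.} {\it The form $\Psi$ is parallel if and only if
\begin{equation}\label{sys}
a'=\frac{2R}{A_1},\qquad b'=R'=A_1B_1,\qquad A_1'=\frac{A_1^3\,b}{Rh}.
\end{equation}
In this case we also have}
\begin{equation}\label{B1}
B_1'=\frac{A_2^2+B_2^2-B_1^2}{A_2B_2}.
\end{equation}

{\bf Proof.} We omit the wedge signs and put $\gamma_i=\beta_i\alpha_j\alpha_k$. From $d\alpha_i=-\alpha_j\alpha_k-\beta_j\beta_k$ and $d\beta_i=-\alpha_j\beta_k-\beta_j\alpha_k$ we find that $\beta_1\beta_2\beta_3$, $\gamma_i$ and $\omega_j\omega_k$ are closed, and
\begin{gather*}
d\omega_i=\beta_1\beta_2\beta_3+\gamma_i-\gamma_j-\gamma_k,\qquad
d(\alpha_1\alpha_2\alpha_3)=\omega_2\omega_3+\omega_3\omega_1+\omega_1\omega_2,\\
d(\alpha_i\beta_j\beta_k)=\omega_j\omega_k-\omega_k\omega_i-\omega_i\omega_j .
\end{gather*}
So $d\Psi=0$ means $(\re\Omega)'=d_M\omega$, that is,
$$
(B_1B_2^2)'=2A_2B_2+A_1B_1,\qquad (B_1A_2^2)'=2A_2B_2-A_1B_1,\qquad R'=A_1B_1 .
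$$
These are the equations for $a,b,R$. Likewise $d{*\Psi}=0$ means $\frac12(\omega^2)'=-d_M\im\Omega$, that is,
$$
(A_2^2B_2^2)'=2h-A_1(B_2^2-A_2^2),\qquad (RB_1)'=A_1(A_2^2+B_2^2).
$$
Since $A_2B_2=R/A_1$, the first of these is the equation for $A_1$. The second follows from (\ref{sys}), which gives $(RB_1)'=(A_1h)'=2aR/h$. Expanding $(RB_1)'$ yields (\ref{B1}). The lemma is proved.

\vskip0.2cm

To resolve the cone, let a circle act freely on $M\times\mathbb C$ by
$$
(U,V,\zeta)\mapsto(Ue^{\theta\xi_1},Ve^{-\theta\xi_1},e^{-4\ii\theta}\zeta),
$$
and let $\mathcal M$ be the quotient. The matrix $V\xi_2U^{-1}\in G$ is invariant, and the pairs $(U,\zeta)$ modulo the circle form $H^4$. Hence $\mathcal M\cong H^4\times S^3$, which is simply connected. The zero section $Z=\{\zeta=0\}$ is $S^2\times S^3$. Its normal bundle is pulled back from $H^4$ and has nonzero Euler class. The map
\begin{equation}\label{polar}
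(U,V,te^{\ii\varphi})\mapsto(t,\,Ue^{\varphi\xi_1/4},\,Ve^{-\varphi\xi_1/4})
\end{equation}
identifies $\mathcal M\setminus Z$ with $(0,\infty)\times M/\mathbb Z_4$. The generator of $\mathbb Z_4$ changes the signs of $\alpha_2,\alpha_3,\beta_2,\beta_3$ and fixes $\alpha_1,\beta_1$, so it preserves $d\bar s^2$ and $\Psi$. Left translations by $G\times G$ act on $\mathcal M$, and their orbits are the level sets of $t$.

\vskip0.2cm

{\bf Lemma 2.} {\it Let $A_i,B_i$ be positive on $(0,\infty)$ and satisfy (\ref{data}) and $B_1'(0)=2$. Suppose that
\begin{equation}\label{even}
A_1,\qquad B_1/t,\qquad A_2^2+B_2^2,\qquad (B_2^2-A_2^2)/t
\end{equation}
are smooth functions of $t^2\in[0,\infty)$. Then $d\bar s^2$ extends to a smooth complete metric on $\mathcal M$.}

\vskip0.2cm

{\bf Proof.} Put $\sigma=\eta_2+\ii\eta_3$ and $\tau=\tilde\eta_2+\ii\tilde\eta_3$. Under (\ref{polar}) the forms $\alpha_1,\beta_1,\sigma,\tau$ pull back to $\alpha_1$, $\beta_1+\frac12d\varphi$, $e^{-\ii\varphi/2}\sigma$, $e^{\ii\varphi/2}\tau$. So the metric pulls back to
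\begin{equation}\label{pull}
\begin{split}
|d\zeta+2\ii\zeta\beta_1|^2&+\frac{B_1^2-4t^2}{4t^4}\bigl(\im(\bar\zeta\,d\zeta)+2t^2\beta_1\bigr)^2+A_1^2\alpha_1^2\\
&+(A_2^2+B_2^2)(|\sigma|^2+|\tau|^2)-2\,\frac{B_2^2-A_2^2}{t}\re(\bar\zeta\sigma\bar\tau).
\end{split}
\end{equation}
All coefficients are smooth in $t^2=|\zeta|^2$. At $\zeta=0$ this tensor is $|d\zeta|^2+\mu^2\alpha_1^2+2\lambda^2(|\sigma|^2+|\tau|^2)$, whose kernel is the tangent line to the circle orbit. Thus it descends to a smooth metric on $\mathcal M$. The metric is complete because $t$ is a proper $1$-Lipschitz function. The lemma is proved.

\vskip0.2cm

{\bf Lemma 3.} {\it If the functions in Lemma 2 satisfy (\ref{sys}), then the holonomy group is $G_2$. Two such metrics can be homothetic only if they have the same ratio $q=\mu/\lambda$.}

\vskip0.2cm

{\bf Proof.} From $b'=A_1B_1$ we get $b\sim\mu t^2$, so $(B_2^2-A_2^2)/t\to\mu$ as $t\to0$. The part of (\ref{pull}) that is tangent to $Z$ and linear in $\zeta$ is therefore $-2\mu\re(\bar\zeta\sigma\bar\tau)$. It follows that for every unit normal the principal curvatures of $Z$ are $0$ and $\pm\mu/(4\lambda^2)$, the last two with multiplicity two. In particular, $Z$ is minimal.

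Since $Z$ has codimension two, any loop based outside $Z$ is a $C^1$-limit of loops missing $Z$. So the holonomy group preserves $\Psi$ and lies in $G_2$. Suppose there is a nonzero parallel $1$-form, and write it as $df$. As $f$ has zero Hessian and $Z$ is minimal, $f|_Z$ is harmonic, hence constant. Then the gradient of $f$ is a nowhere vanishing normal field along $Z$, which the Euler class forbids. By (F2) the holonomy group is $G_2$.

By (F1) and (F3), the identity component of the isometry group is not transitive, so its orbits have empty interior. They are connected unions of level sets of $t$, hence single level sets. Thus $Z$ is the only five-dimensional orbit, and a homothety between two of our metrics maps $Z$ to $Z$. It preserves the product of the volume of $Z$ and the fifth power of the largest principal curvature. Up to a universal constant this product is $\mu\lambda^4(\mu/\lambda^2)^5=q^6$. The lemma is proved.

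\section{The family of complete solutions}

By (\ref{sys}), the difference $R-b$ is constant, and for the data (\ref{data}) it equals $\mu\lambda^2$. Rescaling the metric, we replace the normalization $\lambda^2+\mu^2=1$ by $\mu\lambda^2=1$. Then $R=1+b$ and $q^2=\mu^3$. Since $b(0)=0$ and $b'>0$, we may take $s=\ln b$ as the independent variable. A dot denotes $d/ds$. Put
$$
\varepsilon=\frac b{1+b},\qquad p=\frac{b^2}{h^2},\qquad r=\frac{2bR^2}{A_1^3\,ah}.
$$
For fixed $b>0$, the pairs $a>b$, $A_1>0$ correspond bijectively to the pairs $p,r>0$:
\begin{equation}\label{inv}
h=\frac b{\sqrt p},\qquad a=h\sqrt{1+p},\qquad A_1^3=\frac{2(1+b)^2\,p}{b\,r\sqrt{1+p}} .
\end{equation}

\vskip0.2cm

{\bf Lemma 4.} {\it For $b>0$ and $R=1+b$, system (\ref{sys}) is equivalent to
\begin{equation}\label{main}
\dot p=2p(1+p)(1-r),\qquad \dot r=r\bigl(1+2\varepsilon-2p-(2+p)r\bigr),
\end{equation}
together with $dt=db/(A_1B_1)$. For a solution with the data (\ref{data}) we have $p/b\to q^2/4$ and $r\to1/2$ as $s\to-\infty$.}

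\vskip0.2cm

{\bf Proof.} After division by $b'=A_1^2h/R$, the equations for $a$ and $A_1$ become
\begin{equation}\label{aA}
\dot a=ra,\qquad \dot A_1=pA_1 .
\end{equation}
As $p/(1+p)=b^2/a^2$, the first of these is equivalent to
\begin{equation}\label{log}
\frac d{ds}\ln\frac p{1+p}=2(1-r),
\end{equation}
which is the equation for $p$. Given this, logarithmic differentiation of $r=2b(1+b)^2A_1^{-3}a^{-2}\sqrt{1+p}$ gives
$$
\dot r/r=1+2\varepsilon-3\dot A_1/A_1-2r+p(1-r).
$$
So the second equation in (\ref{aA}) is equivalent to the equation for $r$.

As $t\to0$, equation (\ref{B1}) gives $B_1\sim2t$. Hence $a\sim h\sim2\lambda^2t$ and $b\sim\mu t^2$. Therefore $p/b\to\mu/(4\lambda^4)=q^2/4$ and $r=ba'/(ab')\to1/2$. The lemma is proved.

\vskip0.2cm

{\bf Lemma 5.} {\it For each $\kappa\ge0$, system (\ref{main}) has a unique maximal solution with $p/b\to\kappa$ and $r\to1/2$ as $s\to-\infty$. It depends continuously on $\kappa$. The functions $p/b$ and $r$ are smooth in $b$ up to $b=0$, and}
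\begin{equation}\label{start}
r=\frac12+\frac{4-5\kappa}8\,b+O(b^2).
\end{equation}

{\bf Proof.} Adjoin the equation $\dot b=b$ and put $\rho=r-\frac12$. The resulting autonomous system has the stationary point $p=b=\rho=0$, with linearization
$$
\dot p=p,\qquad \dot b=b,\qquad \dot\rho=-\rho+b-\tfrac54p .
$$
The eigenvalues are $1,1,-1$. By the unstable manifold theorem \cite[Ch.~IX]{Har}, the trajectories tending to this point as $s\to-\infty$ locally form a smooth invariant surface tangent to the unstable plane $\rho=\frac12b-\frac58p$. Write this surface as $r=\Phi(p,b)$. On it the function $y=p/b$ satisfies
$$
\frac{dy}{db}=y\,\frac{2(1+by)\bigl(1-\Phi(by,b)\bigr)-1}{b}.
$$
The numerator vanishes at $b=0$, so the right-hand side is smooth there. All the assertions now follow from the ordinary Cauchy problem $y(0)=\kappa$. The lemma is proved.

\vskip0.2cm

Let $(-\infty,s_*)$ be the interval of existence. For $\kappa>0$ we have $p>0$, and $0<r<3/2$ because $\dot r<0$ where $r=3/2$. So $s_*=\infty$ whenever $p$ is bounded.

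\vskip0.2cm

{\bf Lemma 6.} {\it For $\kappa>0$ the solution is of exactly one of the following types.

I. $r>1$ somewhere. Then $s_*=\infty$, $\max p<1/3$, $r\to3/2$, and $p\to0$ exponentially.

II. $r\le1$ and $p\le1/3$ everywhere. Then $s_*=\infty$, $r\to1$ and $p\to1/3$.

III. $p>1/3$ somewhere. Then $s_*<\infty$ and $p$ increases to infinity.}

\vskip0.2cm

{\bf Proof.} Where $r=1$, we have $\dot r=2\varepsilon-1-3p$. Let $(s_0,s_1)$ be a maximal interval on which $r>1$. The quantity $2\varepsilon-1-3p$ is nonnegative at $s_0$. It increases on $(s_0,s_1)$, since $\varepsilon$ increases and $p$ decreases there. So $r$ cannot return to $1$, and $s_1=s_*$. Thus in type I the function $p$ is nondecreasing up to $s_0$ and decreasing afterwards, and $3p(s_0)\le2\varepsilon(s_0)-1<1$. In particular, I excludes III. In types II and III we have $r\le1$ everywhere, so $p$ is nondecreasing.

In types I and II it follows that $s_*=\infty$ and that $p$ has a limit $p_\infty\le1/3$. The function $v=1/r$ satisfies the linear equation
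\begin{equation}\label{lin}
\dot v=2+p-(1+2\varepsilon-2p)\,v .
\end{equation}
Its coefficients tend to $2+p_\infty$ and $3-2p_\infty>0$, so $r\to(3-2p_\infty)/(2+p_\infty)$. If $p_\infty<1/3$, this limit exceeds $1$. Then the type is I and $p$ decays exponentially by (\ref{main}), whence $p_\infty=0$ and $r\to3/2$. If $p_\infty=1/3$, the type is II and $r\to1$.

In type III, eventually $p\ge p_1>1/3$, and so $\dot r\le r(3-2p_1-(2+p_1)r)$. If $s_*=\infty$, this gives $\limsup r<1$. Then $\dot p\ge\delta p^2$ for some $\delta>0$ and all large $s$, which is impossible on an infinite interval. Hence $s_*<\infty$ and $p\to\infty$. The lemma is proved.

\vskip0.2cm

{\bf Lemma 7.} {\it There is $\kappa_0\in(0,4/5]$ such that the solution is of type I for $0<\kappa<\kappa_0$, of type II for $\kappa=\kappa_0$, and of type III for $\kappa>\kappa_0$.}

\vskip0.2cm

{\bf Proof.} Let $(p,r)$ and $(\hat p,\hat r)$ correspond to $0<\kappa<\hat\kappa$, and put
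$$
L=\ln\frac{\hat p}{1+\hat p}-\ln\frac p{1+p}.
$$
Then $L(-\infty)=\ln(\hat\kappa/\kappa)>0$, and $\dot L=2(r-\hat r)$ by (\ref{log}). By (\ref{start}), initially $r>\hat r$. At a first point where $r=\hat r$ we would have $L>0$, and so
$$
\frac d{ds}(r-\hat r)=r(2+r)(\hat p-p)>0,
$$
which is impossible. Thus $L>\ln(\hat\kappa/\kappa)$ as long as both solutions exist. If $\hat\kappa$ is of type I or II, we conclude that $\sup p<1/3$. Hence {\it every parameter below one of type I or II is of type I}.

By continuous dependence, the parameters of type I and those of type III form open sets. For $\kappa=0$ we have $p\equiv0$, and (\ref{lin}) gives $r\to3/2$. So all small $\kappa>0$ are of type I.

Let $\kappa>4/5$. By (\ref{start}), initially $r<1/2$. As long as $r\le1/2$ we have $\dot p\ge p$, so $p\ge\kappa b>\frac45\varepsilon$. At a first point where $r=1/2$ we would then have $\dot r=\varepsilon-\frac54p<0$, which is impossible. Thus $r<1/2$ throughout, and $\kappa$ is of type III.

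Let $\kappa_0$ be the supremum of the parameters of type I. By the comparison above, all smaller parameters are of type I and all larger ones are of type III. The point $\kappa_0$ lies in neither open set, so it is of type II. The lemma is proved.

\vskip0.2cm

{\bf Proof of the Theorem.} Put $q_0=2\sqrt{\kappa_0}$ and $\kappa=q^2/4$. Uniqueness follows from Lemmas 4 and 5. For existence, take the solution from Lemma 5 and define $A_i,B_i$ by (\ref{inv}) and (\ref{back}), with $R=1+b$.

Since $p/b$ and $r$ are smooth positive functions of $b\ge0$, so are $A_1$, $a/\sqrt b$ and $B_1/\sqrt b$. Put $t=\int_0^b db/(A_1B_1)$. Then $t/\sqrt b$ is also smooth and positive, so $b$ is a smooth function of $t^2$. Hence the four functions (\ref{even}), the last two of which equal $2a/B_1$ and $2b/(tB_1)$, are smooth in $t^2$. At $t=0$ we find $A_1^3=4\kappa=\mu^3$, $B_1=0$, $A_2=B_2$ and $A_1A_2B_2=1$. These are the data (\ref{data}), and (\ref{B1}) gives $B_1'(0)=2$.

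Let $q\le q_0$, and put $\nu=B_1^2/(A_2B_2)$. Formulas (\ref{back}), (\ref{B1}) and (\ref{inv}) give
$$
\nu=\frac{2\varepsilon}{r\sqrt{1+p}},\quad B_1^3=\nu h,\quad B_1'=2\sqrt{1+p}-\nu,\quad \frac{B_2}{A_2}=\sqrt{1+p}+\sqrt p .
$$
As $s\to\infty$, the function $\nu$ has a positive limit by Lemma 6, and $h=b/\sqrt p\to\infty$. So $B_1\to\infty$ while $B_1'$ stays bounded, which forces $t\to\infty$. Now Lemmas 2 and 3 prove 1).

For $q<q_0$ the type is I. Then $\nu\to4/3$, $B_1'\to2/3$ and $B_2/A_2\to1$, so $B_1\sim2t/3$ and $A_2\sim B_2\sim t/\sqrt3$. Since $p$ decays exponentially, (\ref{aA}) shows that $A_1$ increases to a finite limit $\ell$.

For $q=q_0$ the type is II. Then $\nu\to\sqrt3$, $B_1'\to1/\sqrt3$ and $B_2/A_2\to\sqrt3$, so $B_1\sim B_2\sim t/\sqrt3$ and $A_2\sim t/3$. Also $A_1B_1/(2A_2B_2)=b'/a'=b/(ar)\to1/2$, so $A_1\sim t/3$. This proves 3).

For $q>q_0$ the type is III, so $b$ is bounded and $p\to\infty$. By (\ref{main}) and (\ref{aA}), $\frac d{ds}\ln(1+p)\le2p=\frac d{ds}\ln A_1^2$, so $A_1\to\infty$. Moreover, eventually $A_1'=A_1^3\sqrt p/(1+b)\ge\delta A_1^3$ with $\delta>0$. Hence the range of $t$ is finite, which proves 4).

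It remains to interpret the asymptotics in 2). They say that
$$
d\bar s^2=(1+o(1))\bigl(\ell^2\alpha_1^2+dt^2+t^2g\bigr),\qquad
g=\tfrac49\beta_1^2+\tfrac23(|\sigma|^2+|\tau|^2).
$$
The tensor $g$ descends to a metric on the quotient of $M$ by the circle $S^1$ generated by $\xi_1+\tilde\xi_1$. The map $(U,V)\mapsto(US^1,VU^{-1})$ identifies this quotient with $S^2\times S^3$, and $S^2$ is the image of the diagonal. Over a small open set $W\subset S^2\times S^3$ we can write $\alpha_1=2d\theta+\chi$, where $\theta$ is the fibre coordinate and $\chi$ is a bounded $1$-form on $W$. In the cone metric $\chi$ has length $O(1/t)$. So over the whole cone on $W$,
$$
d\bar s^2=(1+o(1))\bigl(4\ell^2d\theta^2+dt^2+t^2g\bigr),
$$
and the expression in brackets is the product metric of $S^1\times C(S^2\times S^3)$. The theorem is proved.

\vskip0.2cm

{\bf Remark.} For $q>q_0$ we have $B_1/A_1=h/R\to0$. Also $A_2^2\le B_2^2=(\sqrt{1+p}+\sqrt p)R/A_1$, which stays bounded by the estimate for $A_1$ above. So the unit vector in the direction of $(A_1,A_2,B_1,B_2)$ reaches $(1,0,0,0)$ in finite time. This point is a vertex of the spherical pyramid in \cite[Lemma 9]{BB}, and the proof there fails in asserting that the boundary of the pyramid cannot be reached in finite time.

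\end{document}
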